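\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\dcm}{d_{\CM}}
\newcommand{\Lap}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Ring}{\mathcal R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\numberwithin{equation}{section}
\title[Integer degrees and high derivatives]{Integer completely monotonic degrees of gamma expressions and high derivatives of Stirling remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33B15, 26A48; Secondary 26A33, 11J81, 11J13}
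\keywords{Completely monotonic degree, Stirling remainder, polygamma function, Hermite--Lindemann theorem, Hardy--Littlewood function, simultaneous approximation}

\begin{document}
\begin{abstract}
We determine when the completely monotonic degree of a linear expression in logarithms, log-gamma functions and polygamma functions is an integer, for algebraic polynomial coefficients and rational affine arguments.
Unless a Laplace density has a repeated factor, this happens only when the degree reaches the elementary upper bound imposed by the behavior at zero and infinity.
In this class, complete monotonicity and integrality of the degree are decidable, and the real degree is computable.
For the $m$th derivative of the Stirling remainder after $n$ Bernoulli terms, the degree is an integer exactly when $n\le1$ and $m\le2$.
This settles the remaining conjectures of Qi and Liu.
As $m\to\infty$ with $n\ge1$ fixed, the fractional part of the degree is $(\log m\,\log\log m)^{-2n}$ up to a bounded power of $\log\log\log m$.
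For $n=0$ it tends to a constant strictly between zero and one.
The proofs use the Hermite--Lindemann theorem, fractional derivatives of the density, and two recursions over primes for simultaneous approximation to the unit fractions.
\end{abstract}
\maketitle

\section{Introduction and main results}

Completely monotonic degrees of gamma and polygamma expressions have usually been conjectured to be integers, and some of these conjectures have recently been refuted.
We identify the two ways in which an integer degree can arise in a general class of such expressions, and we list all integer degrees among the Stirling remainders and their derivatives.
We then show that the degrees of high derivatives are governed by the distribution of the primes.

\subsection{Notation and setting}

Let $\CM$ be the class of smooth functions on $(0,\infty)$ with $(-1)^jf^{(j)}\ge0$ for all $j\ge0$.
Following Guo and Qi \cite{GuoQi}, the degree of a function $f\in\CM$ vanishing at infinity is
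\[
\dcm(f)=\sup\{\rho\ge0:x^\rho f(x)\in\CM\}.
\]
We write $\Lap h(x)=\int_0^\infty e^{-xt}h(t)\,dt$ and call $h$ the density of $\Lap h$.

Let $\A$ denote the field of real algebraic numbers.
A \emph{gamma expression} is a function
\begin{equation}\label{eq:expr}
f(x)=P_0(x)+\sum_{i=1}^rP_i(x)\,u_i(a_ix+b_i),\qquad x>0,
\end{equation}
that tends to zero at infinity.
Here $a_i>0$ and $b_i\ge0$ are rational, $P_1,\dots,P_r\in\A[x]$, and each $u_i$ is $\log$, $\log\Gamma$, or a derivative of any order of one of them.
The polynomial $P_0\in\mathbb R[x]$ is determined by the other data.

Lemma~\ref{lem:density} shows that the density of a gamma expression lies in a ring
\begin{equation}\label{eq:ring}
\Ring=\A\bigl[t,\,t^{-1},\,z,\,(1-z^M)^{-1}\bigr],\qquad z=e^{-t/N},
\end{equation}
with suitable positive integers $M,N$.
If $f\in\CM$ is nonzero, the same lemma shows that
\[
e(f)=\min\left\{-\lim_{x\to\infty}\frac{\log f(x)}{\log x},\
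-\lim_{x\downarrow0}\frac{\log f(x)}{\log x}\right\}
\]
is an integer.
A nonzero completely monotonic function is positive and nonincreasing, so $\dcm(f)\le e(f)$.
We call $e(f)$ the \emph{endpoint bound}.

Our main examples are the signed Stirling remainders
\[
R_n(x)=(-1)^n\biggl[\log\Gamma(x)-\Bigl(x-\frac12\Bigr)\log x+x-\frac12\log(2\pi)
-\sum_{k=1}^n\frac{B_{2k}}{2k(2k-1)x^{2k-1}}\biggr],
\]
where $B_{2k}$ are the Bernoulli numbers.
For integers $n,m\ge0$, put
\begin{equation}\label{eq:notation}
f_{n,m}=(-1)^mR_n^{(m)},\qquad p=2n+m-1,\qquad
\delta_{n,m}=\dcm(f_{n,m})-(2n+m-2).
\end{equation}
Each $f_{n,m}$ is a gamma expression, and it is completely monotonic by a theorem of Alzer \cite[Theorem~8]{Alzer}.

The symbol $\log_j$ stands for the $j$-fold iterate of $x\mapsto\max\{1,\log x\}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.
Constants implied by $\ll$, $\gg$ and $\asymp$ may depend on $n$.

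\subsection{Conjectures and prior results}

Koumandos and Pedersen \cite{KP} proved $\dcm(R_n)\ge n$.
Exact degrees in this family are known in six cases:
\begin{equation}\label{eq:six}
\dcm(f_{n,m})=n+m\qquad(n\le1,\ m\le2).
\end{equation}
The cases $m\le1$ are collected in \cite[Theorem~2.1]{QM}, and those with $m=2$ are due to Xu and Cen \cite{XC}.
In each of them the degree equals the endpoint bound.

Qi and Liu \cite{QL} predicted an integer value for every pair $(n,m)$.
For $n\ge2$ their prediction is $\delta_{n,m}=0$.
Krasniqi \cite[Theorem~1.1]{Kr} disproved it by showing that
\begin{equation}\label{eq:Kr}
\frac1{2p+1}<\delta_{n,m}<1\qquad(n\ge2,\ m\ge0).
\end{equation}
That paper also finds the order of $\delta_{n,m}$ as $n\to\infty$.
It leaves open the exact degrees and the behavior as $m\to\infty$ with $n$ fixed, and it does not treat $n=0,1$.
For these two remainders the prediction of Qi and Liu is the following.

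\begin{conjecture}\label{conj:QL}
For every $m\ge2$,
\[
\dcm(f_{0,m})=m-1,\qquad\dcm(f_{1,m})=m.
\]
\end{conjecture}

This fails at $m=2$ by \eqref{eq:six}.
In the preprint \cite{QM}, Qi and Mahmoud therefore raised both values by one.

\begin{conjecture}\label{conj:QM}
For every $m\ge2$,
\[
\dcm(f_{0,m})=m,\qquad\dcm(f_{1,m})=m+1.
\]
\end{conjecture}

The case $n=0$ is related to a conjecture of Clark and Ismail \cite{CI}, which is equivalent to the complete monotonicity of $x^j|\psi^{(j)}(x)|$ for all $j\ge1$, where $\psi=\Gamma'/\Gamma$.
Alzer, Berg and Koumandos \cite{ABK} disproved it.
They used the fact that the Hardy--Littlewood function \cite{HL}
\begin{equation}\label{eq:HL}
Q(u)=\sum_{k=1}^\infty\frac1k\sin\frac uk
\end{equation}
is unbounded below on $(0,\infty)$; see \cite{Kuz} for the history of $Q$.

Building on that work, Bouali \cite{Bouali} states the bounds $m-2\le\dcm(f_{0,m})<m-1$ and $m\le\dcm(f_{1,m})<m+1$.
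The arguments for the two upper bounds pass to the limit in $m$ and apply to large orders; both bounds fail for some small orders.
These estimates do not decide whether the degrees are integers.

\subsection{Main results and resolution of the conjectures}

For $h\in C^1[0,\infty)$ and $0\le\alpha<1$, define the normalized fractional derivative
\begin{equation}\label{eq:K}
\K_\alpha h(t)=h(0)+\int_0^1\frac{t\,h'(tv)}{(1-v)^\alpha}\,dv.
\end{equation}

\begin{theorem}\label{thm:general}
Let $f=\Lap h$ be a nonzero completely monotonic gamma expression, with $h\in\Ring$, and let $k=\lfloor\dcm(f)\rfloor$.
The degree is an integer if and only if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $k=e(f)$;
\item[(b)] $h^{(k)}$ is divisible in $\Ring$ by the square of an element that has a zero in $(0,\infty)$.
\end{enumerate}
Otherwise $\dcm(f)-k$ is the unique $\alpha\in(0,1)$ for which $\K_\alpha h^{(k)}$ is nonnegative and has a zero in $(0,\infty)$.

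There is an algorithm that decides whether a given gamma expression is completely monotonic.
If the expression is also nonzero, the algorithm finds $k$, decides whether $\dcm(f)=k$, and computes $\dcm(f)$ to any prescribed accuracy.
\end{theorem}

Alternative (b) does occur.
The function $x^{-1}-2x^{-2}+2x^{-3}$ has density $(t-1)^2$, endpoint bound $1$ and degree $0$.
For the Stirling remainders we can exclude this alternative at all orders, which gives a complete classification.

\begin{theorem}\label{thm:six}
For integers $n,m\ge0$,
\[
\dcm(f_{n,m})\in\mathbb Z\quad\Longleftrightarrow\quad n\le1\ \text{and}\ m\le2.
\]
For every $m\ge3$ one has $m<\dcm(f_{1,m})<m+1$.
Moreover, there is an integer $m_0\ge3$ such that
\begin{align*}
m-1&<\dcm(f_{0,m})<m&&(3\le m\le m_0),\\
m-2&<\dcm(f_{0,m})<m-1&&(m>m_0).
\end{align*}
\end{theorem}

\noindent\textbf{Status of the conjectures.}
All four equalities in Conjectures~\ref{conj:QL} and~\ref{conj:QM} fail for every $m\ge3$.
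Conjecture~\ref{conj:QL} gives the correct integer part for $n=1$ and all $m\ge3$.
For $n=0$ it does so exactly when $3\le m\le m_0$.

\medskip
The next theorem describes the degrees of high derivatives.

\begin{theorem}\label{thm:high}
For each $n\ge0$ the sequence $(\delta_{n,m})_{m\ge0}$ is nonincreasing.
If $n\ge1$ is fixed, then for all sufficiently large $m$,
\begin{equation}\label{eq:high}
\frac1{(\log_3m)^{2n}(\log_4m)^{2n+4}}
\ll(\log m\,\log\log m)^{2n}\,\delta_{n,m}
\ll(\log_4m)^{4n}.
\end{equation}
For $n=0$,
\begin{equation}\label{eq:theta}
\lim_{m\to\infty}\delta_{0,m}=\theta:=\dcm\Bigl(\frac{\pi}{x^2}\coth\frac\pi x-\frac1x\Bigr),
\qquad0<\theta<1.
\end{equation}
\end{theorem}

In particular, for fixed $n\ge1$,
\[
\log\frac1{\delta_{n,m}}=2n\log_2m+2n\log_3m+O(\log_4m).
\]
The excess therefore tends to zero, but far more slowly than the lower bound in \eqref{eq:Kr}.

The proof of Theorem~\ref{thm:six} also determines the arithmetic nature of the sharp constants in the Clark--Ismail problem.
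In the notation below, their conjecture was that $c_j\ge0$ for all $j$.

\begin{corollary}\label{cor:CI}
For $j\ge1$, let $c_j$ be the largest real number $c$ for which
$x^j|\psi^{(j)}(x)|-c\,j!/x$ is completely monotonic.
Then $c_j=1/2$ for $j<m_0$, and $c_j$ is transcendental for every $j\ge m_0$.
\end{corollary}

\subsection{Contribution and proof strategy}

Several of the tools are known.
The use of Marchaud's formula to gain a fractional exponent from a positive density follows \cite[Section~2]{Kr}.
The control of multiple zeros of exponential polynomials by the Hermite--Lindemann theorem is the basis of the decision method of Achatz, McCallum and Weispfenning \cite{AMW}.
The appearance of $Q$ as a limit of polygamma densities comes from \cite{ABK}.
The recursion in Section~\ref{sec:small} is modeled on the way Bleicher and Erd\H os \cite{BE} bounded the number of distinct sums of unit fractions.

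Theorem~\ref{thm:general} joins the first two tools.
An integer degree below the endpoint bound forces the density to touch zero, and transcendence turns that contact into a repeated factor.
This makes it possible to exclude an integer value without knowing on which side of it the degree lies, which is what the case $n=0$ requires.

For Theorem~\ref{thm:high}, we show that $\delta_{n,m}\log m$ is controlled by the small values of $\sum_kk^{-2n}\|\xi/k\|^2$, with $\xi$ at most a power of $m$.
We bound these values from both sides by passing repeatedly from $\xi$ to its quotients by primes.

Section~2 proves Theorem~\ref{thm:general}.
Section~3 proves \eqref{eq:theta}, Theorem~\ref{thm:six} and Corollary~\ref{cor:CI}.
Section~4 proves \eqref{eq:high}, and Section~5 records what remains open.

\section{Integer degrees of gamma expressions}

\subsection{Densities and fractional derivatives}

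The class $\CM$ is closed under products, dilations, convergent positive mixtures and pointwise limits \cite[Chapter~1]{SSV}.
Thus, when $\dcm(f)$ is finite, $x^\rho f\in\CM$ exactly for $\rho\le\dcm(f)$.
If $h$ is continuous on $(0,\infty)$, $\Lap h$ converges absolutely, and $c\ge0$, then $c+\Lap h\in\CM$ if and only if $h\ge0$.
This follows from Bernstein's theorem and the uniqueness of Laplace transforms.

\begin{lemma}\label{lem:fractional}
Suppose that $h\in C^1[0,\infty)$ and that $h'$ has at most polynomial growth.
For $0\le\alpha<1$,
\begin{equation}\label{eq:Marchaud}
\K_\alpha h(t)=h(t)+\alpha\int_0^1\frac{h(t)-h(tv)}{(1-v)^{1+\alpha}}\,dv,
\end{equation}
and $x^\alpha\Lap h$ has density $t^{-\alpha}\K_\alpha h(t)/\Gamma(1-\alpha)$.
Hence $x^\alpha\Lap h\in\CM$ if and only if $\K_\alpha h\ge0$.
\end{lemma}

\begin{proof}
Integration by parts in \eqref{eq:K}, with primitive $h(tv)-h(t)$, gives \eqref{eq:Marchaud}.
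We have $x^\alpha\Lap h=x^{\alpha-1}(h(0)+\Lap h')$, and $x^{\alpha-1}$ has density $t^{-\alpha}/\Gamma(1-\alpha)$.
The convolution theorem gives the stated density.
\end{proof}

The functions $t$ and $e^{-t/N}$ are algebraically independent.
So $\Ring$ is a localization of the polynomial ring $\A[t,z]$, and in particular it has unique factorization.
It is closed under $d/dt$.
Let $\Ring_0$ consist of the elements of $\Ring$ without a pole at $t=0$.
They are real analytic on $[0,\infty)$, and their Taylor coefficients at zero lie in $\A$.

Setting $z=0$ in $h\in\Ring_0$ gives a Laurent polynomial in $t$.
Its difference from $h$ decays exponentially at infinity, together with all derivatives.
If $\Pi_h$ denotes the polynomial part of this Laurent polynomial, then
\begin{equation}\label{eq:infinity}
h=\Pi_h+\varepsilon,\qquad
|\varepsilon(t)|\le\frac B{1+t},\qquad|\varepsilon'(t)|\le\frac B{(1+t)^2}
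\qquad(t\ge0),
\end{equation}
with a computable constant $B$.
Also $\Pi_{h'}=\Pi_h'$.

\begin{lemma}\label{lem:density}
Every gamma expression is $f=\Lap h$ for some $h\in\Ring_0$, which can be computed from the data in \eqref{eq:expr}.
Suppose that $f\in\CM$ is nonzero and that $h$ vanishes to order $i\ge0$ at zero.
Then
\[
e(f)=\min\{i+1,\ \deg\Pi_h+1\},
\]
where the zero polynomial is given degree $-1$.
\end{lemma}

\begin{proof}
Choose $N$ so that all $N/a_i$ and $Nb_i/a_i$ are integers, and let $M$ be a common multiple of the $N/a_i$.
The identities $x\Lap h=h(0)+\Lap h'$, $(\Lap h)'=-\Lap(th)$ and $1/x=\Lap1$ show that
\[
V=\Lap\Ring_0+\mathbb R[x]+\A[x]\log x
\]
is an $\A[x]$-module closed under differentiation.
Binet's formula states that
\begin{equation}\label{eq:Binet}
R_0=\Lap r_0,\qquad r_0(t)=\frac1t\Bigl(\frac1{e^t-1}-\frac1t+\frac12\Bigr).
\end{equation}
For each pair $(a,b)$ occurring in \eqref{eq:expr}, we have
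\[
\log(ax+b)=\log a+\log x+\Lap\Bigl[\frac{1-e^{-bt/a}}t\Bigr],\qquad
R_0(ax+b)=\Lap\Bigl[\frac{e^{-bt/a}}a\,r_0\Bigl(\frac ta\Bigr)\Bigr].
\]
Hence $\log(ax+b)$ and $\log\Gamma(ax+b)$ lie in $V$, and so does $f$.
These rules compute a component $h\in\Ring_0$ of $f$.
Since both $f$ and $\Lap h$ tend to zero at infinity, the polynomial and logarithmic components vanish.

As $x\to\infty$, we have $f(x)\sim h^{(i)}(0)x^{-i-1}$.
As $x\downarrow0$, \eqref{eq:infinity} gives $f=\Lap\Pi_h+O(\log(1/x))$, while $f(x)\ge f(1)>0$.
The formula for $e(f)$ follows.
\end{proof}

\subsection{Zeros of a density}

The Hermite--Lindemann theorem states that $e^\xi$ is transcendental for every nonzero algebraic number $\xi$ \cite[Chapter~1]{Baker}.
The following consequence is essentially contained in \cite{AMW}; we give the short proof.

\begin{lemma}\label{lem:zeros}
Suppose that an irreducible element $g\in\Ring$ vanishes at $t_0>0$.
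Then the order of vanishing at $t_0$ of any nonzero $h\in\Ring$ equals the exponent of $g$ in $h$.
Moreover, it is decidable whether a given $h\in\Ring_0$ is nonnegative on $(0,\infty)$, and whether it has a zero there.
\end{lemma}

\begin{proof}
Units of $\Ring$ have no positive zeros, so we may take $g$ to be an irreducible polynomial in $\A[t,z]$.
A polynomial in $\A[t,z]$ not divisible by $g$ has finitely many common zeros with $g$, and their coordinates are algebraic.
By the Hermite--Lindemann theorem, $(t_0,e^{-t_0/N})$ is not among them.
Thus every polynomial that vanishes at this point is divisible by $g$.

The derivative $g'=\partial_tg-(z/N)\partial_zg$ is a polynomial whose degrees in $t$ and $z$ do not exceed those of $g$.
If $g'(t_0)=0$, it follows that $g'=\lambda g$ for a constant $\lambda$.
Together with $g(t_0)=0$, this forces $g=0$.
The zero of $g$ is therefore simple, and the first assertion follows.

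For the algorithm, factor $h\ne0$ into irreducibles.
For each factor, the leading terms at zero and infinity give an explicit compact subinterval of $(0,\infty)$ that contains all its positive zeros in its interior.
These zeros are simple, so the factor either changes sign on that interval or is bounded away from zero there.
Interval evaluation on successively finer subdivisions eventually certifies one of the two cases.
Finally, $h\ge0$ exactly when its first nonzero Taylor coefficient is positive and every factor with a positive zero has even exponent.
\end{proof}

\subsection{The contact criterion and proof of the general theorem}

\begin{proposition}\label{prop:contact}
Let $h\in\Ring_0$ be positive on $(0,\infty)$, with $\Pi_h\ne0$, and put $\delta=\dcm(\Lap h)$.
Then $\delta>0$.
If $\delta<1$, then on $(0,\infty)$ the function $\K_\alpha h$ is
\begin{enumerate}
\item[(i)] strictly positive for $0\le\alpha<\delta$;
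\item[(ii)] nonnegative, with at least one zero, for $\alpha=\delta$;
\item[(iii)] negative somewhere for $\delta<\alpha<1$.
\end{enumerate}
In this case $\delta$ can be computed to any accuracy.
\end{proposition}

\begin{proof}
Fix $\gamma<1$ and let $0\le\alpha\le\gamma$.
By \eqref{eq:K},
\[
\K_\alpha t^j=\kappa_j(\alpha)t^j,\qquad
\kappa_j(\alpha)=\prod_{l=1}^j\frac l{l-\alpha}\in[1,\kappa_j(\gamma)].
\]
Write $h=ct^i+\rho$, where $c>0$, $\rho(0)=0$ and $|\rho'(t)|\le B't^i$ on $[0,1]$.
Then
\[
\K_\alpha h(t)\ge ct^i-\frac{B't^{i+1}}{1-\gamma}\qquad(0<t\le1).
\]
For $t\ge2$, apply \eqref{eq:Marchaud} to the function $\varepsilon$ in \eqref{eq:infinity}.
For $v\le1/2$ use the bound on $\varepsilon$, and for $v\ge1/2$ use $|\varepsilon(t)-\varepsilon(tv)|\le4B(1-v)/t$.
This gives
\[
\K_\alpha h(t)=\K_\alpha\Pi_h(t)+O\Bigl(\frac{B\log t}{(1-\gamma)t}\Bigr),
\]
with an effective absolute constant.
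The leading coefficient of $\Pi_h$ is positive because $h>0$.
We can therefore compute $0<\tau<T$ such that $\K_\alpha h>0$ on $(0,\tau]\cup[T,\infty)$ for all $\alpha\in[0,\gamma]$.

On $[0,\gamma]\times[\tau,T]$, the function $\K_\alpha h(t)$ is jointly continuous.
Since $\gamma$ was arbitrary, the set of $\alpha\in[0,1)$ for which $\K_\alpha h>0$ on $(0,\infty)$ is relatively open.
It contains $0$, so $\delta>0$ by Lemma~\ref{lem:fractional}.
If $\delta<1$, this set cannot contain $\delta$.
Together with Lemma~\ref{lem:fractional}, this proves (ii) and (iii).

For $\alpha<\delta$, the density of $x^\alpha\Lap h$ is the convolution of $t^{\delta-\alpha-1}/\Gamma(\delta-\alpha)$ with the density of $x^\delta\Lap h$.
The latter density is nonnegative, and it is positive near zero.
This proves (i).

For rational $\alpha\in(0,1)$, take $\gamma=\alpha$.
The minimum of $\K_\alpha h$ on $[\tau,T]$ can be computed to any accuracy, since $h'$ and $h''$ have computable bounds on $[0,T]$.
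It has the sign of $\delta-\alpha$.
Given a rational subinterval of $[0,1]$ containing $\delta$, compute these minima in parallel at its two trisection points.
At least one is nonzero, so its sign is eventually certified.
We can then discard at least a third of the interval and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If (a) holds, then $k\le\dcm(f)\le e(f)=k$.
Suppose that $k<e(f)$, and put $g=h^{(k)}$.
Lemma~\ref{lem:density} shows that $x^kf=\Lap g$ and $\Pi_g\ne0$.
By the choice of $k$, we have $g\ge0$.
Every positive zero of $g$ is therefore multiple.
By Lemma~\ref{lem:zeros}, such a zero exists if and only if (b) holds.

If $g(t_0)=0$ with $t_0>0$, then \eqref{eq:Marchaud} gives
\[
\K_\alpha g(t_0)=-\alpha\int_0^1\frac{g(t_0v)}{(1-v)^{1+\alpha}}\,dv<0\qquad(0<\alpha<1),
\]
because $g$ is analytic and not identically zero.
Hence $\dcm(f)=k$.
If $g$ has no positive zero, Proposition~\ref{prop:contact} shows that $\dcm(f)>k$ and characterizes $\dcm(f)-k$ as asserted.

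It remains to describe the algorithm.
Compute $h$, and, if $h\ne0$, its order of vanishing $i$ at zero.
Then $x^jf=\Lap h^{(j)}$ for $j\le i$, and $x^{i+1}f=h^{(i)}(0)+\Lap h^{(i+1)}$.
Since $\dcm(f)\le i+1$ whenever $f\in\CM$, finitely many sign tests from Lemma~\ref{lem:zeros} decide whether $f\in\CM$ and determine $k$.
Lemmas~\ref{lem:density} and~\ref{lem:zeros} decide (a) and (b).
If neither holds, Proposition~\ref{prop:contact} computes the degree.
\end{proof}

\section{The integer degrees of Stirling remainders}

\subsection{The density as a gamma mixture}

For $n\ge0$, put
\[
G_n(u)=\sum_{k=1}^\infty k^{-2n}\Bigl(1-\cos\frac uk\Bigr).
\]
This function is positive for $u>0$, and $G_0'$ is the function $Q$ in \eqref{eq:HL}.
For $p\ge1$, let $X_p$ be a gamma random variable with shape $p$ and mean $1$.
Its variance is $1/p$, and $\E e^{-iuX_p}=(1+iu/p)^{-p}$.
Hence
\begin{equation}\label{eq:mixture}
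G_{n,p}(u):=\E\,G_n(uX_p)=\sum_{k=1}^\infty k^{-2n}h_p\Bigl(\frac u{pk}\Bigr),
\qquad h_p(\sigma)=1-\operatorname{Re}(1+i\sigma)^{-p}.
\end{equation}
For $n\ge1$, the identity in the next lemma is \cite[Lemma~3.1]{Kr}.

\begin{lemma}\label{lem:mixture}
The sequence $(\delta_{n,m})_{m\ge0}$ is nonincreasing.
If $p=2n+m-1\ge1$, then
\begin{equation}\label{eq:kernel}
x^{p-1}f_{n,m}=\frac{2(p-1)!}{(2\pi)^{2n}}\,\Lap\Bigl[G_{n,p}\Bigl(\frac{pt}{2\pi}\Bigr)\Bigr],
\qquad\text{and hence}\qquad\delta_{n,m}=\dcm(\Lap G_{n,p}).
\end{equation}
\end{lemma}

\begin{proof}
If $g=x^{\rho+1}f_{n,m+1}$ is completely monotonic, then so is
\[
x^\rho f_{n,m}(x)=\int_1^\infty v^{-\rho-1}g(xv)\,dv.
\]
Thus $\dcm(f_{n,m+1})\le\dcm(f_{n,m})+1$, which is the first assertion.

The classical remainder formula \cite[Section~2]{KP} gives
\[
f_{n,m}=\Lap(t^mr_n),\qquad
r_n(t)=2\sum_{k=1}^\infty\frac{t^{2n}}{(2\pi k)^{2n}(t^2+4\pi^2k^2)}.
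\]
The series converges locally uniformly for $|\operatorname{Im}t|<2\pi$, so it may be differentiated termwise.
Comparison of Taylor series at zero, followed by analytic continuation, shows that
\[
\frac{d^{p-1}}{d\sigma^{p-1}}\,\frac{\sigma^{p+1}}{1+\sigma^2}=(p-1)!\,h_p(\sigma).
\]
Since $t^mr_n\in\Ring_0$ vanishes to order $p+1$ at zero, $x^{p-1}f_{n,m}$ has density $(t^mr_n)^{(p-1)}$.
This yields \eqref{eq:kernel}; dilations do not change the degree.
\end{proof}

\subsection{The limit for the Binet function}

\begin{proof}[Proof of \eqref{eq:theta}]
Termwise integration and the partial fractions of $\coth$ give
\[
\Phi(x):=\Lap G_0(x)=\sum_{k=1}^\infty\frac1{x(1+k^2x^2)}
=\frac12\Bigl(\frac\pi{x^2}\coth\frac\pi x-\frac1x\Bigr),
\]
so $\theta=\dcm(\Phi)$.
By \eqref{eq:mixture},
\[
\Lap G_{0,p}(x)=\E\bigl[X_p^{-1}\Phi(x/X_p)\bigr]
=\sum_{k=1}^\infty\E\,\frac{X_p^2}{x(X_p^2+k^2x^2)}.
\]
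The first expression is a positive mixture of dilates of $\Phi$, so $\delta_{0,m}\ge\theta$ for $m\ge2$.
In the second expression, each integrand is a bounded continuous function of $X_p$, and its expectation is at most $2k^{-2}x^{-3}$.
Since $X_p\to1$ in probability, $\Lap G_{0,p}\to\Phi$ pointwise.
For $\rho=\lim_m\delta_{0,m}$, the function $x^\rho\Phi$ is thus a limit of completely monotonic functions.
It follows that $\rho=\theta$.

We have $x\Phi=\Lap Q$, and $Q$ takes negative values \cite{ABK}.
Hence $\theta<1$.

To prove $\theta>0$, put $\varepsilon(u)=G_0(u)-\pi u/2$.
Compare the series for $G_0(u)$ with
\[
\int_0^\infty\Bigl(1-\cos\frac uy\Bigr)\,dy=\frac{\pi u}2.
\]
The integrand is bounded by $2$, and its total variation on $[\sqrt u,\infty)$ is at most $\sqrt u$.
Hence $\varepsilon(u)\ll1+\sqrt u$.
Also $|Q(u)|\le\sum_k\min\{1/k,u/k^2\}$, so $\varepsilon'(u)\ll\log(2+u)$.
For $u\ge1$ and $0\le v\le1$, we obtain
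\[
|\varepsilon(u)-\varepsilon(uv)|\ll\min\bigl\{\sqrt u,\ (1-v)u\log(2+u)\bigr\}\ll u\sqrt{1-v},
\]
on bounding the minimum by the geometric mean.
So there are constants $c,C>0$ such that
\[
G_0(u)\ge cu,\qquad G_0(u)-G_0(uv)\ge-Cu\sqrt{1-v}\qquad(u\ge1).
\]
For $\alpha\le1/4$, formula \eqref{eq:Marchaud} now gives $\K_\alpha G_0(u)\ge(c-4C\alpha)u$ on $[1,\infty)$.
On $[0,1]$ we have $Q\ge0$, and so $\K_\alpha G_0\ge0$ by \eqref{eq:K}.
Thus $x^\alpha\Phi\in\CM$ for small $\alpha>0$.
\end{proof}

\subsection{Absence of repeated factors and the classification}

In this subsection we take $M=N=1$ in \eqref{eq:ring}.
With $w=1/(e^t-1)$, the ring is then $\Ring=\A[t,t^{-1},w,(1+w)^{-1}]$.
For $m\ge2$, formula \eqref{eq:Binet} gives
\begin{equation}\label{eq:r0r1}
t^mr_0=t^{m-1}w-t^{m-2}+\tfrac12t^{m-1},\qquad
t^mr_1=\tfrac1{12}t^m-t^mr_0.
\end{equation}
For $j\ge1$, the density of $x^jf_{0,j+1}$ is therefore
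\[
S_j=(t^{j+1}r_0)^{(j)}=\tfrac12\,j!+(t^jw)^{(j)}.
\]

\begin{lemma}\label{lem:squarefree}
For every $j\ge1$ and every $\lambda\in\A$ with $\lambda\ge0$, the element $S_j+\lambda$ is squarefree in $\Ring$.
\end{lemma}

\begin{proof}
It suffices to prove this in $\A[t,w]$, of which $\Ring$ is a localization.
Since $w'=-w(1+w)$, we have $w^{(i)}=W_i(w)$, where
\[
W_0(w)=w,\qquad W_{i+1}(w)=-w(1+w)W_i'(w).
\]
By induction and Rolle's theorem, $W_i$ has degree $i+1$ and has $i+1$ distinct zeros in $[-1,0]$, one of which is $0$.
Leibniz's formula gives
\[
S(t,w):=S_j+\lambda=\frac{j!}2+\lambda+\sum_{i=0}^j\binom ji\frac{j!}{i!}\,t^iW_i(w).
\]
Thus $\deg_wS=j+1$, and the leading coefficient of $S$ as a polynomial in $t$ is $W_j$.

Suppose that $S=A^2D$.
Let $A_*(w)$ and $D_*(w)$ be the leading coefficients of $A$ and $D$ in $t$.
Then $W_j=A_*^2D_*$, so $A_*$ is constant and $\deg D_*=j+1$.
Hence $\deg_wD\ge j+1$, which forces $A\in\A[t]$.
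But then $A$ divides the nonzero constant $S(t,0)=j!/2+\lambda$, so $A$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By \eqref{eq:six} and \eqref{eq:Kr}, we need only consider $n\le1$ and $m\ge3$.

Put $\phi=t^{m-1}w$.
This function is positive, vanishes at zero, and decays exponentially together with all its derivatives.
If some derivative $\phi^{(l)}$ with $l\ge1$ had constant sign, repeated integration from infinity would make $\phi$ monotone, which is impossible.
By \eqref{eq:r0r1}, the densities of $x^mf_{0,m}$ and $x^{m+1}f_{1,m}$ are $\phi^{(m)}$ and $-\phi^{(m+1)}$.
Consequently
\[
\dcm(f_{0,m})<m,\qquad\dcm(f_{1,m})<m+1.
\]

The density of $x^mf_{1,m}$ is positive by \eqref{eq:kernel}, and its polynomial part is $m!/12$.
Proposition~\ref{prop:contact} gives $\dcm(f_{1,m})>m$.

For $n=0$, we have $\dcm(f_{0,m})\ge m-2+\theta>m-2$.
The only integer still possible is $m-1$.
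It differs from $e(f_{0,m})=m$, and $S_{m-1}$ is squarefree by Lemma~\ref{lem:squarefree}.
Theorem~\ref{thm:general} therefore excludes it.

Finally, $x^2f_{0,2}\in\CM$ by \eqref{eq:six}, and so
\[
x^2f_{0,3}=-(x^2f_{0,2})'+2xf_{0,2}\in\CM.
\]
The nonincreasing sequence $(\delta_{0,m})_{m\ge3}$ thus starts at a value at least $1$, never equals $1$, and has limit $\theta<1$.
Take $m_0$ to be the last index at which it exceeds $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CI}]
Differentiating the definition of $R_0$ gives
\[
x^j|\psi^{(j)}(x)|=(j-1)!+\frac{j!}{2x}+\Lap S_j(x).
\]
Hence $c_j=1/2-\lambda/j!$, where $\lambda=-\inf_{t>0}S_j(t)$.
We have $S_j(0)=0$ and $S_j(t)\to j!/2$ as $t\to\infty$.
If $j<m_0$, then $S_j\ge0$ by \eqref{eq:six} and Theorem~\ref{thm:six}, so $\lambda=0$.
If $j\ge m_0$, then $\lambda>0$ and the infimum is attained in $(0,\infty)$.
Thus $S_j+\lambda$ has a multiple positive zero.
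By Lemmas~\ref{lem:zeros} and~\ref{lem:squarefree}, this is impossible when $\lambda$ is algebraic.
\end{proof}

\section{The fractional excess of high derivatives}

Throughout this section, $n\ge1$ is fixed and $s=2n$.
Put
\[
F(\xi)=\sum_{k=1}^\infty k^{-s}\Bigl\|\frac\xi k\Bigr\|^2.
\]
Since $8\|x\|^2\le1-\cos2\pi x\le2\pi^2\|x\|^2$, we have
\begin{equation}\label{eq:FG}
G_n(2\pi\xi)\asymp F(\xi).
\end{equation}

\subsection{Reduction to simultaneous approximation}

\begin{lemma}\label{lem:reduction}
For all sufficiently large $p=2n+m-1$,
\begin{equation}\label{eq:redlower}
\delta_{n,m}\gg\frac1{\log p}\min_{1\le u\le2p}G_n(u).
\end{equation}
Conversely, fix $c>0$, and suppose that points $u_p\in[p^c,p^{1/4}]$ satisfy $G_n(u_p)\to0$.
Then, for large $p$,
\begin{equation}\label{eq:redupper}
\delta_{n,m}\ll\frac{G_n(u_p)+p^{-1/4}}{c\log p}.
\end{equation}
\end{lemma}

\begin{proof}
Write $H=G_{n,p}$, and let $0<\alpha\le1/\log p$.
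By Lemmas~\ref{lem:fractional} and~\ref{lem:mixture}, $\alpha\le\delta_{n,m}$ if and only if $\K_\alpha H\ge0$.

Differentiation gives
\[
h_p'(\sigma)=p(1+\sigma^2)^{-(p+1)/2}\sin\bigl((p+1)\arctan\sigma\bigr).
\]
This is nonnegative for $0\le\sigma\le2/p$.
So $H$ is increasing on $[0,2]$, and $\K_\alpha H\ge0$ there.
Moreover, $|\sigma h_p'(\sigma)|\le p\sigma(1+p\sigma^2)^{-1/2}\le\sqrt p$ and $0\le h_p\le2$.
It follows that
\[
|H(u)-H(uv)|\ll\min\{1,\sqrt p\,\log(1/v)\}\qquad(0<v<1).
\]
Split the integral in \eqref{eq:Marchaud} at $v=1-p^{-1/2}$, and use $p^\alpha\le e$.
This gives a constant $C\ge1$ such that
\begin{equation}\label{eq:Klower}
\K_\alpha H(u)\ge H(u)-C\alpha\log p\qquad(u>0).
\end{equation}

Let $\mu$ be the minimum in \eqref{eq:redlower}, so that $0<\mu\le G_n(1)<1$.
For $2\le u\le p$, Chebyshev's inequality shows that $uX_p\in[1,2p]$ with probability at least $1-4/p\ge1/2$.
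For $u\ge p$, the first term of \eqref{eq:mixture} is at least $1-2^{-p/2}$.
Thus $H(u)\ge\mu/2$ for all $u\ge2$.
Taking $\alpha=\mu/(2C\log p)$ in \eqref{eq:Klower} proves \eqref{eq:redlower}.

For the converse, note that $|G_n'|\le\zeta(3)<2$.
Since $\E X_p=1$ and $\E|X_p-1|\le p^{-1/2}$, we have $|H'|\le2$ and
\[
|H(u)-G_n(u)|\le2p^{-1/4}\qquad(0\le u\le p^{1/4}).
\]
Take $u=u_p$ and $\alpha=\min\{\delta_{n,m},1/\log p\}$.
The first term of the series for $G_n$ shows that, for large $p$,
\[
H(u)-H(u-r)\le-\tfrac12+\cos(u-r)\qquad(0\le r\le u).
\]
The substitution $r=u(1-v)$ in \eqref{eq:Marchaud} gives
\[
0\le\K_\alpha H(u)=H(u)+\alpha u^\alpha\int_0^u\frac{H(u)-H(u-r)}{r^{1+\alpha}}\,dr.
\]
The integral over $[0,1]$ is $O(1)$.
Integration by parts gives $\int_1^u\cos(u-r)r^{-1-\alpha}\,dr=O(1)$.
Also $u^\alpha\le e$ and $u^\alpha\int_1^ur^{-1-\alpha}\,dr\ge\log u$.
Therefore
\[
0\le H(u)-\alpha\bigl(\tfrac12\log u-O(1)\bigr),
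\]
and $\alpha\le4H(u)/(c\log p)$ for large $p$.
Since $H(u_p)\to0$, this bound is eventually less than $1/\log p$.
Then $\alpha=\delta_{n,m}$, and \eqref{eq:redupper} follows.
\end{proof}

\subsection{Construction of small values}\label{sec:small}

Let $L(y)$ be the least common multiple of the integers in $[1,y]$.
Chebyshev's estimate gives $\log L(y)\ll y$.
The choice $\xi=L(y)$ makes $\|\xi/q\|$ vanish for prime powers $q\le y$.
For larger $q$ it is more economical to ask only that $F(\xi/q)$ be small, and this is the original problem on a smaller scale.

\begin{proposition}\label{prop:small}
There is a constant $C$ such that, for every sufficiently large $y$, some $\xi\in[e^y,e^{Cy}]$ satisfies
\[
F(\xi)\ll y^{1-s}\,\frac{(\log_3y)^{2s}}{(\log y)^s}.
\]
\end{proposition}

\begin{proof}
Call a positive continuous function $\omega$ on $[1,\infty)$ \emph{attainable} if there is a constant $C$ with the following property.
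For every $Z\ge1$, the real line can be partitioned into at most $\exp(CZ\omega(Z))$ classes so that
\[
F(\xi-\xi')\le CZ^{1-s}\omega(Z)
\]
whenever $\xi$ and $\xi'$ lie in the same class.
Since $F$ is bounded, only large $Z$ need be considered.

The function $\omega_0=1$ is attainable.
Indeed, cut the circle $\mathbb R/L(Z)\mathbb Z$ into $\lceil L(Z)Z^s\rceil$ equal arcs.
Two points in the same arc satisfy $\|(\xi-\xi')/k\|\le Z^{-s}$ for all $k\le Z$, so $F(\xi-\xi')\ll Z^{1-s}$.

Now let $\omega$ be attainable, let $Z$ be large, and put $Z_0=Z/\log Z$.
In the rest of the proof, $q$ runs over prime powers.
Cut $\mathbb R/L(Z_0)\mathbb Z$ into $\lceil L(Z_0)Z^s\rceil$ equal arcs.
Classify $\xi$ by its arc and, for each $q\in(Z_0,Z]$, by the class of $\xi/q$ in the partition with parameter $Z/q$.
Put
\[
\Sigma=\frac1{\log Z}+\sum_{Z_0<q\le Z}\frac{\omega(Z/q)}q.
\]
The logarithm of the number of classes is $\ll Z\Sigma$.

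Every positive integer $k$ either divides $L(Z_0)$ or is a multiple of a prime power $q>Z_0$.
For $\xi$ and $\xi'$ in the same class, we therefore have
\begin{align*}
F(\xi-\xi')&\ll Z^{-2s}+\sum_{q>Z_0}q^{-s}F\Bigl(\frac{\xi-\xi'}q\Bigr)\\
&\ll Z^{-2s}+Z^{1-s}\sum_{Z_0<q\le Z}\frac{\omega(Z/q)}q+\sum_{q>Z}q^{-s}
\ll Z^{1-s}\Sigma.
\end{align*}
Here we used that there are $O(x/\log x)$ prime powers up to $x$.
The same bound, applied on dyadic intervals, gives
\[
\Sigma\ll\frac1{\log Z}\Bigl(1+\sum_{1\le2^i\le\log Z}\ \max_{[2^i,2^{i+1}]}\omega\Bigr).
\]

Taking $\omega=\omega_0$ shows that $\omega_1(Z)=\log_2Z/\log_1Z$ is attainable.
For $\omega=\omega_1$, the last sum has $O(\log_2Z)$ terms, and the $i$th is $O(\log(i+2)/(i+1))$.
Hence $\omega_2(Z)=(\log_3Z)^2/\log_1Z$ is attainable as well.

Choose $Z=y\log y/(\log_3y)^2$, so that $Z\omega_2(Z)\asymp y$.
The corresponding partition has $J\le e^{O(y)}$ classes.
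Two of the points $je^y$, $0\le j\le J$, lie in the same class.
Their positive difference $\xi$ satisfies $e^y\le\xi\le Je^y$ and $F(\xi)\ll Z^{1-s}\omega_2(Z)$, as required.
\end{proof}

\subsection{Small values force divisibility}

Let $F_Y$ denote the sum defining $F$, restricted to $k\le Y^2$.
Let $\nu(\xi)$ be an integer nearest to $\xi$.
For large $Y$, define
\[
\eta_0(Y)=Y^{-4},\qquad
\eta_{j+1}(Y)=\frac{\eta_j(4\log Y)}{2\,(8\log Y)^s}.
\]

\begin{lemma}\label{lem:divisible}
Fix $j\ge0$, and let $Y$ be sufficiently large.
If $\xi\in\mathbb R$ satisfies $F_Y(\xi)\le Y^{1-s}\eta_j(Y)$, then $\nu(\xi)$ is divisible by at least three quarters of the primes in $(Y,2Y]$.
\end{lemma}

\begin{proof}
For $j=0$, the hypothesis gives $\|\xi/k\|\ll Y^{-3/2}$ for every $k\le2Y$.
Hence
\[
\|\nu(\xi)/k\|\le\|\xi/k\|+\|\xi\|<1/k,
\]
and every such $k$ divides $\nu(\xi)$.

Assume the assertion for $j$, and suppose that $F_Y(\xi)\le Y^{1-s}\eta_{j+1}(Y)$.
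Put $Y'=4\log Y$ and $\Delta=(Y')^{1-s}\eta_j(Y')$.
The integers $qk$, with $q\in(Y,2Y]$ prime and $k\le(Y')^2$, are distinct and at most $Y^2$.
Thus
\[
\sum_{\substack{Y<q\le2Y\\ q\text{ prime}}}F_{Y'}(\xi/q)
\le(2Y)^sF_Y(\xi)\le\frac{Y}{8\log Y}\,\Delta.
\]
By the prime number theorem, at least three quarters of these primes satisfy $F_{Y'}(\xi/q)\le\Delta$.
Fix such a prime $q$.

We also have $F_{Y'}(\xi)\le F_Y(\xi)\le\Delta$.
The induction hypothesis at scale $Y'$ therefore applies to both $\xi$ and $\xi/q$.
So at least half of the primes in $(Y',2Y']$ divide both $\nu(\xi)$ and $\nu(\xi/q)$.
Their product is at least
\[
\exp\bigl((\tfrac12+o(1))Y'\bigr)=Y^{2+o(1)},
\]
and it divides $\nu(\xi)-q\,\nu(\xi/q)$.
That integer has absolute value at most $(1+q)/2\le2Y$, so it is zero.
Hence $q$ divides $\nu(\xi)$.
\end{proof}

\begin{proposition}\label{prop:large}
For every sufficiently large $y$ and every $\xi$ with $1/(2\pi)\le\xi\le e^y$,
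\[
F(\xi)\gg\frac{y^{1-s}}{(\log y\,\log_2y)^s(\log_3y)^{s+4}}.
\]
\end{proposition}

\begin{proof}
Take $Y=2y$, and suppose that $F(\xi)\le Y^{1-s}\eta_3(Y)$.
By Lemma~\ref{lem:divisible} and the prime number theorem, $\nu(\xi)$ is divisible by an integer of size at least $\exp((3/2+o(1))y)$.
Since $0\le\nu(\xi)\le e^y+1$, we must have $\nu(\xi)=0$.
Then $F(\xi)\ge\|\xi\|^2=\xi^2\ge1/(4\pi^2)$, a contradiction.

Thus $F(\xi)>Y^{1-s}\eta_3(Y)$.
The recursion for $\eta_j$ gives $\eta_3(Y)\asymp(\log Y\,\log_2Y)^{-s}(\log_3Y)^{-s-4}$, which completes the proof.
\end{proof}

\subsection{Proof of the decay law}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Monotonicity and \eqref{eq:theta} were proved in Section~3.
Let $n\ge1$ be fixed, so that $p\asymp m$.

Apply Proposition~\ref{prop:large} with $y=\log p$.
By \eqref{eq:FG} and \eqref{eq:redlower},
\[
\delta_{n,m}\gg\frac1{(\log p\,\log_2p\,\log_3p)^s(\log_4p)^{s+4}}.
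\]

For the upper bound, let $C$ be the constant in Proposition~\ref{prop:small}.
Put $c=1/(5C)$, and apply that proposition with $y=c\log p$.
For large $p$, the point $u_p=2\pi\xi$ lies in $[p^c,p^{1/4}]$, and
\[
G_n(u_p)\ll(\log p)^{1-s}\frac{(\log_4p)^{2s}}{(\log_2p)^s}.
\]
Now \eqref{eq:redupper} gives
\[
\delta_{n,m}\ll\frac{(\log_4p)^{2s}}{(\log p\,\log_2p)^s}.
\]
Since $s=2n$, these two estimates are \eqref{eq:high}.
\end{proof}

\section{Scope of the results and open questions}

Theorem~\ref{thm:six} closes the integrality question for the Stirling remainders at every truncation order and every derivative order.
Theorem~\ref{thm:general} determines each remaining degree, including $\dcm(R_2)$ and $\dcm(-R_2')$, by a contact condition and a terminating approximation procedure.
It does not give closed forms, and we do not know whether any of these degrees is irrational.
The transcendence argument applies only at integer exponents, where the density stays in $\Ring$.

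The restrictions in the definition of a gamma expression enter through the Hermite--Lindemann theorem.
Irrational shifts can introduce a second independent exponential, and products of polygamma functions introduce polylogarithms into the density.
Extending the method to these cases would require stronger algebraic independence results.

The two bounds in \eqref{eq:high} differ by a factor $(\log_3m)^{2n+o(1)}$, so the exact order of $\delta_{n,m}$ is not established.
The loss occurs because Proposition~\ref{prop:large} uses the size of $\xi$ only through the primes that divide $\nu(\xi)$.
It draws no information from primes $q$ for which $F(\xi/q)$ is small, but not small enough to force divisibility.
We expect the upper bound to be closer to the truth.
Finally, the numerical values of $m_0$ and $\theta$ are not determined here.

\end{document}
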